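Shortfall: I did not settle a major open problem. My attempt at a rigidity theorem for linear representations of Aut(F_n) had a gap I could not close, so none of it appears below. The paper proves a more modest result in full, assuming two classical theorems stated in Section 2. I quoted those two theorems and most references from memory and could not check them against the originals.

```latex
\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\def\Aut{\operatorname{Aut}}
\def\Out{\operatorname{Out}}

\begin{document}

\title[]{Quotients of free groups by powers of primitive elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

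\begin{abstract}
Let $F_n[N]$ be the subgroup of the free group $F_n$ generated by the $N$-th
powers of its primitive elements.

We prove that $F_n/F_n[N]$ is SQ-universal for every $n\ge 2$ and every $N$ in
a set of density one, which is independent of $n$ and contains all sufficiently
large odd numbers other than primes and triples of primes. In particular these
groups contain nonabelian free subgroups and satisfy no law. For suitable
exponents, the same holds when the primitive elements are replaced by any finite
union of automorphic orbits. As an application, the quotient of $\Out(F_n)$ by
the $N$-th powers of transvections contains a direct product of $2n-4$
nonabelian free groups that acts trivially on the free Burnside group.
\end{abstract}

\maketitle

\section{Introduction and statements}

Let $F_n$ be the free group with basis $a_1,\ldots,a_n$, where $n\ge 2$. An
element of $F_n$ is {\em primitive} if it belongs to some basis. We write
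$F_n[N]$ for the characteristic subgroup generated by the $N$-th powers of
primitive elements, and $F_n^N$ for the subgroup generated by all $N$-th powers.

The Burnside problem for primitive elements, studied by Bardakov--Mikhailov
\cite{BM} and Bou-Rabee--Hooper \cite{BH}, asks for the structure of the group
\[\frac{F_n}{F_n[N]}.\]
This group maps onto the free Burnside group $B(n,N)=F_n/F_n^N$, so it is
infinite when $N$ is large, and the issue is how far it is from being periodic.
Malestein--Putman \cite{MP} used the homology of finite covers to show that it
has elements of infinite order for suitable $N$.

More is known for the quotient of a surface group by powers of simple loops.
There one has the quantum representations of Koberda--Santharoubane \cite{KS},
and Coulon--Sisto--Wilton \cite{CSW} proved that the quotient is acylindrically
hyperbolic for suitable exponents. Primitive elements of $F_2$ are represented
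by simple loops on the punctured torus, but for $n\ge 3$ they are not all simple
on any one surface. Linear representations are also much more constrained in
that range, as recent work of Avni--Gelander \cite{AG} on the spectra of
primitive elements shows.

\subsection{SQ-universality}
A group is {\em SQ-universal} if every countable group embeds in one of its
quotients. Let $q_0$ be the absolute constant of Theorem \ref{thm:periodic}
below. We call a positive integer $N$ {\em admissible} if
\[N=mq,\qquad m\ge 5,\qquad q\ge q_0 \text{ odd}.\]
The admissible integers have density one, and they include all sufficiently
large odd numbers that are not of the form $p$ or $3p$ with $p$ prime; see
Section \ref{sec:adm}. Our main result is the following:

\begin{theorem}\label{thm:main}
Let $n\ge 2$ and let $N$ be admissible. Then $F_n/F_n[N]$ is SQ-universal.
\end{theorem}

The proof is short, and its depth lies in the periodic products of Adian
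\cite{Adian} and Ol'shanskii \cite{Ol}. We pass to a cyclic cover of the rose,
where lifts of primitive elements remain visible in homology, and use two of the
new edges to insert an arbitrary two-generator group. This adapts the wreath
product embedding of B.~H. and H.~Neumann \cite{NN}. The idea of controlling all
primitive elements at once through their lifts to one finite cover is taken from
\cite{MP}.

Since a free subgroup of a quotient lifts, we obtain:

\begin{corollary}\label{cor:free}
Let $n\ge 2$ and let $N$ be admissible. Then $F_n/F_n[N]$ contains a nonabelian
free subgroup, satisfies no law, and has $2^{\aleph_0}$ normal subgroups.
\end{corollary}

\subsection{Other automorphic orbits}
Ol'shanskii--Osin \cite{OO} proved that killing suitable powers of finitely many
elements of a large group leaves a large, and hence SQ-universal, group. In a
free group, SQ-universality survives even if one kills powers of all the
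automorphic images of these elements:

\begin{theorem}\label{thm:orbits}
Let $n\ge 2$, and let $\mathcal O\subset F_n$ be a finite union of
$\Aut(F_n)$-orbits. There is an integer $N\ge 1$ such that
\[\frac{F_n}{\langle\, w^N : w\in\mathcal O\,\rangle}\]
is SQ-universal.
\end{theorem}

\subsection{Powers of transvections}
A {\em transvection} is a conjugate in $\Aut(F_n)$ of the automorphism that
sends $a_1$ to $a_1a_2$ and fixes the other basis elements. Let $\Out(F_n)[N]$
be the normal subgroup of $\Out(F_n)$ generated by the $N$-th powers of
transvections. There is a natural homomorphism
\begin{equation}\label{eq:burnside}
\frac{\Out(F_n)}{\Out(F_n)[N]}\longrightarrow \Out(B(n,N)).
\end{equation}
Bridson--Vogtmann \cite{BV} raised several questions about power quotients of
this kind and their action on Burnside groups. Coulon \cite{Coulon} proved that
the image of \eqref{eq:burnside} contains a nonabelian free group when $n\ge 3$
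and $N$ is large and odd. Our last result concerns the kernel:

\begin{theorem}\label{thm:out}
Let $n\ge 3$ and let $N$ be admissible. The kernel of \eqref{eq:burnside}
contains a direct product of $2n-4$ nonabelian free groups.
\end{theorem}

By a theorem of Horbez--Wade \cite{HW}, $\Out(F_n)$ itself contains no direct
product of more than $2n-4$ nonabelian free groups.

\begin{remark}
Our method does not apply to prime exponents. Nor does it decide whether
$F_n/F_n[N]$ is acylindrically hyperbolic, or whether $\Out(F_n)/\Out(F_n)[N]$
is SQ-universal.
\end{remark}

\section{Preliminaries}

Here we state the two classical theorems on which the proofs depend, and fix
notation for the covers that we use.

\subsection{Periodic products}
The following construction is due to Adian \cite{Adian} for factors without
involutions, and to Ol'shanskii \cite[\S 36]{Ol} for arbitrary factors; see also
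Ivanov \cite{Ivanov}.

\begin{theorem}[\cite{Adian,Ol}]\label{thm:periodic}
There is a constant $q_0\ge 3$ with the following property. For every odd
$q\ge q_0$ and all groups $C$ and $A$, there is a quotient $H$ of the free
product $C*A$ such that:
\begin{enumerate}
\item the kernel of $C*A\to H$ is normally generated by $q$-th powers;
\item the natural maps $C\to H$ and $A\to H$ are injective;
\item if $h\in H$ is not conjugate into $C$ or $A$, and is not a product of two
involutions, then $h^q=1$.
\end{enumerate}
\end{theorem}

We denote this group by $C*^qA$, and regard $C$ and $A$ as subgroups of it. When
$C$ has exponent dividing $q$, a homomorphism to $C$ certifies that an element
has finite order:

\begin{lemma}\label{lem:certificate}
Let $q\ge q_0$ be odd, let $C$ have exponent dividing $q$, and let $H=C*^qA$.
There is a homomorphism $\sigma:H\to C$ which is the identity on $C$ and is
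trivial on $A$. If $h\in H$ and $\sigma(h)\neq 1$, then $h^q=1$.
\end{lemma}

\begin{proof}
The retraction $C*A\to C$ kills every $q$-th power, so it factors through $H$ by
Theorem \ref{thm:periodic}(1). Suppose that $\sigma(h)\ne 1$. Then $h$ is not
conjugate into $A$. Since $q$ is odd, $\sigma$ kills every involution, so $h$ is
not a product of two involutions. If $h$ is conjugate into $C$ then $h^q=1$ by
hypothesis, and otherwise $h^q=1$ by Theorem \ref{thm:periodic}(3).
\end{proof}

We will choose the factor $A$ by means of the following embedding theorem:

\begin{theorem}[\cite{NN}]\label{thm:nn}
Every countable group embeds in the commutator subgroup of a two-generator
group.
\end{theorem}

\subsection{A cyclic cover}\label{sec:cover}
Given $m\ge 1$, let $R_m$ be the kernel of the homomorphism $F_n\to\Z/m\Z$ that
sends $a_1$ to $1$ and the other basis elements to $0$. Set
\[t=a_1^m,\qquad b_i=a_1^{i}a_2a_1^{-i}\quad (i\in\Z).\]

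\begin{lemma}\label{lem:basis}
If $e\equiv 1\pmod m$, then the elements
\[t,\qquad b_{ie}\quad (0\le i<m),\qquad
a_1^{i}a_ja_1^{-i}\quad (0\le i<m,\ 3\le j\le n)\]
form a basis of $R_m$.
\end{lemma}

\begin{proof}
For $e=1$ this is the Schreier basis for the transversal
$1,a_1,\ldots,a_1^{m-1}$. In general $b_{ie}$ is the conjugate of $b_i$ by
$t^{i(e-1)/m}$, and conjugating a basis element by a power of another basis
element yields a new basis.
\end{proof}

\subsection{Admissible exponents}\label{sec:adm}
Suppose that $N$ is odd and composite, and is not three times a prime. If $N$ is
not a power of $3$, choose a prime $p\ge 5$ dividing it. Then $N/p$ is odd and
different from $1$ and $3$, so $N$ is a product of two odd factors, each at
least $5$. The same is true of the powers of $3$ from $81$ on. If in addition
$N\ge q_0^2$, the larger factor is at least $q_0$, and $N$ is admissible.

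In general, if $N$ has a prime divisor $p\ge q_0$ with $N/p\ge 5$, then $N$ is
admissible. So a non-admissible integer either is at most four times one of its
prime divisors, or has all its prime divisors below $q_0$. Both conditions define
sets of density zero.

\section{Embedding groups via covers}

This section contains the proofs of Theorems \ref{thm:main} and
\ref{thm:orbits}. Both rest on the next lemma, which we prove after deducing
them. Its third item will be needed only for Theorem \ref{thm:out}.

\begin{lemma}\label{lem:main}
Let $m\ge 5$, let $e\equiv 1\pmod m$, and let $q\ge q_0$ be odd. Let $C$ be a
group of exponent dividing $q$, and let $\pi:R_m\to C$ be a homomorphism whose
kernel is normal in $F_n$ and which satisfies
\[\pi(b_{i+e})=\pi(b_i)\qquad\text{for all } i\in\Z.\]
Let $A$ be a two-generator group and put $H=C*^qA$. Then there is a homomorphism
$\theta:R_m\to H$ with the following properties, where
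\[\theta_k(r)=\theta(a_1^kra_1^{-k}),\qquad K=\bigcap_{k\in\Z}\ker\theta_k.\]
\begin{enumerate}
\item The subgroup $K$ is normal in $F_n$, and $r^q\in K$ for every $r\in R_m$
with $\pi(r)\neq 1$.
\item The group $[A,A]$ embeds in $F_n/K$.
\item There is a subgroup $E\le R_m\cap\langle a_1,a_2\rangle$ such that
$\theta_0(E)=[A,A]$, and $\theta_k(E)=1$ whenever $m\nmid k$.
\end{enumerate}
\end{lemma}

In the case of primitive elements, the homomorphism $\pi$ comes from the
abelianization. Write $[w]\in\Z^n$ for the homology class of $w\in F_n$. The
image of $R_m$ in $\Z^n$ is the lattice
\[\Lambda=\{(x_1,\ldots,x_n)\in\Z^n : m\mid x_1\},\]
and we define
\begin{equation}\label{eq:pi}
\pi:R_m\to C=\Lambda/q\Lambda,\qquad \pi(r)=[r]+q\Lambda .
\end{equation}
This homomorphism is invariant under conjugation by $F_n$, so it satisfies the
hypotheses of Lemma \ref{lem:main} with $e=1$.

\begin{lemma}\label{lem:primitive}
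Let $w\in F_n$ be primitive, and let $k$ be its order in $F_n/R_m$. Then the
homomorphism \eqref{eq:pi} satisfies $\pi(w^k)\ne 0$.
\end{lemma}

\begin{proof}
Suppose that $k[w]=qy$ with $y\in\Lambda$. Since $[w]$ is a primitive vector of
$\Z^n$, we have $y=l[w]$ for an integer $l$, and $k=ql$. Thus $0<l<k$ and
$l[w]\in\Lambda$. This means that $w^l\in R_m$, contrary to the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $N=mq$ with $m\ge 5$ and $q\ge q_0$ odd, and let $S$ be a countable group.
By Theorem \ref{thm:nn} there is a two-generator group $A$ with $S\le [A,A]$.
Apply Lemma \ref{lem:main} to $A$ and to the homomorphism \eqref{eq:pi}, with
$e=1$. By item (2), the group $S$ embeds in $F_n/K$.

Let $w$ be primitive, of order $k$ in $F_n/R_m$. Lemma \ref{lem:primitive} and
item (1) give $w^{kq}\in K$. As $k$ divides $m$, it follows that $w^N\in K$.
Therefore
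\begin{equation}\label{eq:contain}
F_n[N]\le K,
\end{equation}
and $F_n/K$ is a quotient of $F_n/F_n[N]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
Some quotient of $F_n/F_n[N]$ contains a free group of rank two, and any lifts
of its two generators generate a free group. This proves the first two
assertions. There are $2^{\aleph_0}$ isomorphism classes of finitely generated
groups, and each quotient of $F_n/F_n[N]$ contains only countably many of them.
This proves the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
We may assume that $1\notin\mathcal O$. Choose representatives
$w_1,\ldots,w_s$ of the orbits in $\mathcal O$. Since free groups are residually
finite $3$-groups, there is a normal subgroup of $3$-power index in $F_n$ which
contains none of the $w_i$. It has finitely many images under $\Aut(F_n)$. Their
intersection $M$ is characteristic and of $3$-power index, and
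$M\cap\mathcal O=\emptyset$.

Put $C=F_n/M$ and $m=5$, and let $q\ge q_0$ be a power of $3$ divisible by the
exponent of $C$. Choose $e$ with $e\equiv 1\pmod 5$ and $e\equiv 0\pmod q$, and
let $\pi:R_5\to C$ be the restriction of the quotient map. The kernel of $\pi$ is
normal in $F_n$. Moreover $a_1^e\in M$, so $\pi(b_{i+e})=\pi(b_i)$ for all $i$.
Thus Lemma \ref{lem:main} applies, with any two-generator group $A$.

If $w\in\mathcal O$ then $w^5\in R_5$, and $\pi(w^5)\ne 1$ because $w$ is
nontrivial in the $3$-group $C$. Hence $w^{5q}\in K$. So $F_n/K$ is a quotient
of the group in the statement, with $N=5q$. This exponent does not depend on $A$,
and Theorem \ref{thm:nn} completes the proof.
\end{proof}

It remains to construct the homomorphism $\theta$.

\begin{proof}[Proof of Lemma \ref{lem:main}]
Let $\alpha,\beta$ generate $A$. To lighten the notation, put
\[x_i=b_{ie}\quad(i\in\Z),\qquad c=\pi(a_2),\qquad \tau=\pi(t).\]
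By hypothesis $\pi(x_i)=c$ for all $i$. We define $\theta$ on the basis of Lemma
\ref{lem:basis} by
\[\theta(x_1)=c\alpha,\qquad \theta(x_2)=c\beta,\]
and by $\theta(y)=\pi(y)$ for every other basis element $y$. With $\sigma$ as in
Lemma \ref{lem:certificate}, we then have
\begin{equation}\label{eq:sigma}
\sigma\circ\theta=\pi .
\end{equation}
Since $\theta(t)=\tau$, we also have
\begin{equation}\label{eq:shift}
\theta_{k+m}(r)=\tau\,\theta_k(r)\,\tau^{-1}\qquad (r\in R_m,\ k\in\Z).
\end{equation}
In particular $\ker\theta_k$ depends only on the class of $k$ modulo $m$.

We begin with (1). Each $\ker\theta_k$ is normal in $R_m$, and conjugation by
$a_1$ permutes these subgroups. As $R_m$ and $a_1$ generate $F_n$, the subgroup
$K$ is normal in $F_n$. Suppose that $\pi(r)\neq 1$. Since $\ker\pi$ is normal
in $F_n$, equation \eqref{eq:sigma} gives
\[\sigma(\theta_k(r))=\pi(a_1^kra_1^{-k})\ne 1\]
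for every $k$. By Lemma \ref{lem:certificate} we get $\theta_k(r)^q=1$ for every
$k$, that is, $r^q\in K$.

We turn to (3). Consider the elements
\[u=x_0^{-1}x_1,\qquad v=x_3^{-1}x_2,\]
and let $D=\langle u,v\rangle\le R_m\cap\langle a_1,a_2\rangle$. Note that
$\theta_0(u)=\alpha$ and $\theta_0(v)=\beta$.

\medskip
\noindent{\bf Claim.} If $m\nmid k$, then $\theta_k(u)=1$ or $\theta_k(v)=1$.

\begin{proof}[Proof of claim]
We have $x_{i+m}=t^ex_it^{-e}$. So if $i\not\equiv 1,2\pmod m$, then $x_i$ is a
word in basis elements on which $\theta$ and $\pi$ agree, and therefore
$\theta(x_i)=c$.

Since $ke\equiv k\pmod m$, equation \eqref{eq:shift} allows us to replace
$\theta_k$ by $\theta_{ke}$. Now
\[\theta_{ke}(u)=\theta(x_k)^{-1}\theta(x_{k+1}),\qquad
\theta_{ke}(v)=\theta(x_{k+3})^{-1}\theta(x_{k+2}).\]
The first element is trivial unless $k\equiv 0,1,2\pmod m$. The second is
trivial unless $k\equiv 0,-1,-2\pmod m$. As $m\ge 5$, these two sets of residues
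have only $0$ in common.
\end{proof}

By the claim, $\theta_k(D)$ is cyclic whenever $m\nmid k$, while
$\theta_0(D)=A$. Thus $E=[D,D]$ satisfies (3).

Finally, (3) and \eqref{eq:shift} show that $E\cap K=E\cap\ker\theta_0$. The
image of $E$ in $F_n/K$ is therefore isomorphic to $\theta_0(E)=[A,A]$, which
proves (2).
\end{proof}

\section{Quotients by powers of transvections}

We now prove Theorem \ref{thm:out}. The subgroup that we construct will be
detected by its action on $F_n/F_n[N]$, so we first record that powers of
transvections act trivially on this group.

\begin{lemma}\label{lem:action}
The natural homomorphism $\Out(F_n)\to\Out(F_n/F_n[N])$ is trivial on
$\Out(F_n)[N]$.
\end{lemma}

\begin{proof}
The automorphism that sends $a_1$ to $a_1a_2^N$ and fixes the other basis
elements induces the identity on $F_n/F_n[N]$, because $a_2$ is primitive. Its
class normally generates $\Out(F_n)[N]$.
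\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:out}]
Write $N=mq$ with $m\ge 5$ and $q\ge q_0$ odd. Apply Lemma \ref{lem:main} with
$e=1$, with the homomorphism \eqref{eq:pi}, and with $A$ free of rank two. By
\eqref{eq:contain} we have $F_n[N]\le K$.

Choose $y,z\in E$ whose images under $\theta_0$ freely generate a free subgroup
of $[A,A]$, and set
\[V=\langle y^N,z^N\rangle,\qquad U=a_1^{-1}Va_1 .\]
These are free subgroups of rank two in
$F_n^N\cap R_m\cap\langle a_1,a_2\rangle$. The map $\theta_k$ is injective on
$V$ if $k\equiv 0\pmod m$, and is trivial on $V$ otherwise. Likewise it is
injective on $U$ if $k\equiv 1\pmod m$, and is trivial on $U$ otherwise.

Given $u_j\in U$ and $v_j\in V$ for $3\le j\le n$, let $\phi\in\Aut(F_n)$ be
defined by
\[\phi(a_1)=a_1,\qquad \phi(a_2)=a_2,\qquad
\phi(a_j)=u_j^{-1}a_jv_j\quad (3\le j\le n).\]
Since $U$ and $V$ lie in $\langle a_1,a_2\rangle$, this defines a homomorphism
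\[(U\times V)^{n-2}\to\Aut(F_n).\]
Since they lie in $F_n^N$, its image acts trivially on $B(n,N)$. By Lemma
\ref{lem:action}, it now suffices to show that all the $u_j$ and $v_j$ are
trivial whenever $\phi$ induces an inner automorphism of $F_n/F_n[N]$.

Suppose that it does. As $F_n[N]\le K$, there is $g\in F_n$ such that
\begin{equation}\label{eq:inner}
\phi(w)\equiv gwg^{-1}\pmod K\qquad\text{for all } w\in F_n.
\end{equation}

We first show that $g\in R_m$. Write $g=ra_1^k$ with $r\in R_m$, and choose a
nontrivial element $v\in V$. Since $\phi(v)=v$, applying $\theta_0$ to
\eqref{eq:inner} gives
\[\theta_0(v)=\theta_0(r)\,\theta_k(v)\,\theta_0(r)^{-1}.\]
The left-hand side is nontrivial, so $\theta_k(v)\ne 1$ and $m$ divides $k$.

Next, \eqref{eq:inner} with $w=a_1$ gives $a_1ga_1^{-1}\equiv g\pmod K$. Hence
$\theta_{k+1}(g)=\theta_k(g)$ for all $k$, and we call this common value $h$.

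Fix $j\ge 3$ and put $c_j=\pi(a_j)$. By the definition of $\theta$ in the proof
of Lemma \ref{lem:main}, we have $\theta_k(a_j)=c_j$ for $0\le k<m$. Applying
$\theta_2$, $\theta_1$ and $\theta_0$ to \eqref{eq:inner} with $w=a_j$, we
obtain respectively
\[c_j=hc_jh^{-1},\qquad \theta_1(u_j)^{-1}c_j=hc_jh^{-1},\qquad
c_j\,\theta_0(v_j)=hc_jh^{-1}.\]
It follows that $\theta_1(u_j)=\theta_0(v_j)=1$. As $\theta_1$ is injective on
$U$ and $\theta_0$ is injective on $V$, we conclude that $u_j=v_j=1$.
\end{proof}

\end{document}
```
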